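\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mytheor}{Theorem}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{deff}{Definition}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prob}{\mathbb{P}}
\DeclareMathOperator{\pord}{pOrd}
\DeclareMathOperator{\ord}{tOrd}
\DeclareMathOperator{\ordext}{OrdExt}
\DeclareMathOperator{\gpSL}{SL}

\begin{document}

\title{A short proof that the invariant random order extension property characterizes amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alpeev proved that a countable group is amenable exactly when each of its invariant random partial orders extends to an invariant random total order. His proof starts from the counterexample of Glasner, Lin and Meyerovitch on $\gpSL_3(\Z)$ and carries it to other groups by the Gaboriau--Lyons theorem. We give a short proof that uses neither. On any non-amenable group we write down a random partial order, and a count of edges shows that it has no invariant extension. Non-amenability enters only through Kesten's criterion. The same construction works for equivalence relations.
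\end{abstract}

\section{Introduction}

By a {\em partial order} on a countable set $X$ we mean a transitive and irreflexive relation. It is {\em total} if any two distinct points are comparable. Write $\pord(X)$ and $\ord(X)$ for the spaces of partial and total orders. Write $\ordext(X)$ for the space of pairs $(\sqsubset,\prec)\in\pord(X)\times\ord(X)$ in which $\prec$ extends $\sqsubset$, that is, $x\sqsubset y$ implies $x\prec y$. All three spaces are compact and metrizable in the product topology.

A countable group $G$, with identity $e$, acts on its orders by the rule that $x\,(g{\prec})\,y$ iff $xg\prec yg$. Throughout, invariance on $G$ refers to right translations.

\begin{deff}
An {\em invariant random partial order} (IRO) on $G$ is an invariant Borel probability measure $\nu$ on $\pord(G)$. An {\em extension} of $\nu$ is an invariant Borel probability measure on $\ordext(G)$ with first marginal $\nu$. The group has the {\em IRO-extension property} if all its IROs have extensions.
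\end{deff}

These notions come from entropy theory, where a random order supplies a past for a group that has no invariant total order. The following fact is due to Stepin and to Alpeev, Meyerovitch and Ryu.

\begin{theor}[see \cite{AMR21}, Lemma 2.1]\label{thm: amenable}
Countable amenable groups have the IRO-extension property.
\end{theor}

Glasner, Lin and Meyerovitch \cite{GLM24} found the first group without this property, namely $\gpSL_3(\Z)$. Alpeev \cite{Al22} then settled the general case. Our purpose is to give a simpler proof of his theorem.

\begin{mytheor}[\cite{Al22}]\label{thm: main}
Every countable non-amenable group carries an IRO that has no extension.
\end{mytheor}

\begin{cor}\label{cor: iff}
For countable groups, the IRO-extension property is equivalent to amenability.
\end{cor}

The proof in \cite{Al22} lifts the argument of \cite{GLM24} from $\gpSL_3(\Z)$ to the free group $F_2$. It then defines the extension property for measured equivalence relations and shows that it passes to subrelations. Finally it applies the Gaboriau--Lyons theorem \cite{GL09}, which finds a free action of $F_2$ inside a Bernoulli orbit relation of the given group.

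We work directly on the group and need none of these steps. The idea is as follows. Suppose that $(\ell_i,r_i)$ are pairs of points, and that a partial order satisfies $r_i\sqsubset \ell_j$ whenever $i\neq j$. Then a total extension has $\ell_i\prec r_i$ for at most one $i$, since two such indices would give
\begin{equation}\label{eq: four}
\ell_i\prec r_i\prec \ell_j\prec r_j\prec \ell_i .
\end{equation}
On the other hand, a total order has to arrange each pair in one of two ways. If both arrangements of many pairs are placed in large families of this kind, the two demands conflict on average. It remains to choose the families so that the prescribed relations have no cycle. We choose them at random and discard the pairs that could cause one.

In a free group no random choice is needed, and the idea gives a proof in a few lines of another result of Alpeev.

\begin{mytheor}[\cite{Al22}]\label{thm: free}
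There is a deterministic invariant partial order on $F_2$ that has no extension.
\end{mytheor}

Our construction also applies to the classes of a probability measure preserving (pmp) equivalence relation. This gives the third theorem of \cite{Al22}, whose original proof uses the generalization of the Gaboriau--Lyons theorem by Bowen, Hoff and Ioana \cite{BHI18}.

\begin{mytheor}[\cite{Al22}]\label{thm: equiv}
An ergodic pmp countable Borel equivalence relation is amenable if and only if it has the IRO-extension property.
\end{mytheor}

The ingredients of our proof are known. The pattern $r_i\sqsubset\ell_j$ is the ``standard example'' of Dushnik and Miller \cite{DM41} from the dimension theory of posets. Our way of assembling copies of it is modelled on the inclusion order of the half-trees of a tree. Taking a random walk of very small spectral radius and counting cycles is a familiar device in percolation theory; see Pak and Smirnova-Nagnibeda \cite{PS00}. Our Lemma \ref{lem: density} is a variant of the estimate in Thom's proof of \cite[Theorem 1]{Th16}, which he used to simplify a part of the Gaboriau--Lyons argument. The final count is the mass transport principle \cite{BLPS99}. What is new here is the partial order of Lemma \ref{lem: order}, which turns this estimate directly into a counterexample, and its deterministic version on $F_2$.

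Theorem \ref{thm: main} and Corollary \ref{cor: iff} are proved in Section \ref{sec: main}, using two standard facts from Section \ref{sec: prelim}. They do not depend on Sections \ref{sec: free} and \ref{sec: equiv}, which contain the proofs of Theorems \ref{thm: free} and \ref{thm: equiv}.

\section{Preliminaries}\label{sec: prelim}

A {\em symmetric Markov kernel} on a countable set $X$ is a function $p\colon X\times X\to[0,1]$ with $p(x,y)=p(y,x)$ and $\sum_y p(x,y)=1$. We write $p^n$ for its $n$-th matrix power.

\begin{theor}[Kesten \cite{Ke59}]
A countable non-amenable group $G$ has a symmetric probability measure $\mu$ whose convolution operator on $\ell^2(G)$ has norm less than $1$.
\end{theor}

Replacing $\mu$ by a convolution power, we can make this norm smaller than any given $\varepsilon>0$. Then $p(x,y)=\mu(yx^{-1})$ is a symmetric Markov kernel on $G$ with
\begin{equation}\label{eq: kesten}
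p(xg,yg)=p(x,y),\qquad p^n(x,x)\leq\varepsilon^n\qquad(x,y,g\in G,\ n\geq1).
\end{equation}

We also need the relatively independent joining, in the following form.

\begin{lem}\label{lem: joining}
Let $G$ act on a standard probability space $(\Omega,\prob)$, preserving $\prob$. Let $\omega\mapsto{\sqsubset_\omega}$ be an equivariant Borel map to $\pord(G)$. If the law of $\sqsubset_\omega$ has an extension, then there is a random pair $(\omega,\prec)$ with invariant law such that $\omega$ has law $\prob$ and $\prec$ is almost surely a total order extending $\sqsubset_\omega$.
\end{lem}

\begin{proof}
Let $\lambda$ be an extension, and let $\lambda_{\sqsubset}$ be the conditional law of its second coordinate given that the first is $\sqsubset$. Conditional laws are unique and $\lambda$ is invariant, so $\lambda_{g\sqsubset}=g\lambda_{\sqsubset}$ almost surely. Sample $\omega$ from $\prob$, and then sample $\prec$ from $\lambda_{\sqsubset_\omega}$.
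\end{proof}

\section{The free group fails the IRO-extension property}\label{sec: free}

\begin{proof}[Proof of Theorem \ref{thm: free}]
Let $a,b$ be free generators, and let $S$ be the semigroup generated by the elements $b^ka$ and $b^ka^{-1}$ with $k\in\Z\setminus\{0\}$. A product of these elements is a non-empty reduced word, so $e\notin S$. Thus the rule $x\sqsubset y$ iff $yx^{-1}\in S$ defines an invariant partial order.

Suppose that an invariant random total order $\prec$ extends it, and let $s\in\{a,a^{-1}\}$. For $i\neq j$ we have $sb^i\sqsubset b^j$. By \eqref{eq: four}, the events $\{b^i\prec sb^i\}$, $i\in\Z$, are pairwise disjoint. They all have probability $\prob(e\prec s)$, so this probability is $0$. But invariance gives
\[
\prob(e\prec a)+\prob(e\prec a^{-1})=\prob(e\prec a)+\prob(a\prec e)=1,
\]
a contradiction.
\end{proof}

\section{Non-amenable groups fail the IRO-extension property}\label{sec: main}

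Let $X$ be a countable set, and let $x\mapsto ax$ be a permutation of $X$ without fixed points. A {\em configuration} $\omega$ assigns to each $x\in X$ a bit $c(x)\in\{0,1\}$ and fourteen points $h_1(x),\dots,h_{14}(x)\in X$. It defines a multigraph on $X$ whose edges are the pairs $(x,i)$, $1\le i\le 14$. The edge $(x,i)$ has {\em tail} $x$ and {\em head} $h_i(x)$.

Walks in this multigraph may traverse edges in either direction. A {\em cycle} is a closed walk of positive length that repeats no edge, and no vertex except its starting point. In particular, a loop is a cycle, and so is a pair of parallel edges. Put
\[
V=\{x\in X \mid c(x)=1,\ c(ax)=0,\ \text{and $x$ lies on no cycle}\}.
\]
The conditions on the bits ensure that the pairs $\{x,ax\}$, $x\in V$, are disjoint.

Call an edge {\em active} if its tail is in $V$. To an active edge $f=(x,i)$ attach the ordered pair
\[
(\ell(f),r(f))=
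\begin{cases}
(x,ax) & \text{if } i\leq 7,\\
(ax,x) & \text{if } i> 7.
\end{cases}
\]
Draw an arrow $r(f)\to\ell(f')$ whenever $f$ and $f'$ are distinct active edges with the same head. Let $\sqsubset_\omega$ be the transitive closure of these arrows. Given a total order $\prec$ on $X$, call an edge $f$ {\em ascending} if it is active and $\ell(f)\prec r(f)$.

\begin{lem}\label{lem: order}
For every configuration $\omega$ the following hold.
\begin{enumerate}
\item The relation $\sqsubset_\omega$ is a partial order.
\item If a total order $\prec$ extends $\sqsubset_\omega$, then each point of $V$ is the tail of exactly seven ascending edges, and each point of $X$ is the head of at most one.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We must show that no chain of arrows closes up. Suppose that there are arrows $r(f_t)\to\ell(f'_t)$, $t\in\Z/n\Z$, with $\ell(f'_t)=r(f_{t+1})$ for all $t$. By the definition of the arrows, $f_t$ and $f'_t$ are distinct and have the same head. The edges $f'_t$ and $f_{t+1}$ are distinct because $\ell(f)\neq r(f)$ for every active $f$. They have the same tail because the pairs $\{x,ax\}$, $x\in V$, are disjoint. So the edges
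\[
f_1,\ f'_1,\ f_2,\ f'_2,\ \dots,\ f_n,\ f'_n,
\]
traversed alternately forwards and backwards, form a closed walk in which consecutive edges are distinct. A shortest closed subwalk of positive length is then a cycle. Its edges are active, so it passes through a point of $V$. This contradicts the definition of $V$.

(2) For $x\in V$, exactly one of $x\prec ax$ and $ax\prec x$ holds, which gives the first claim. If distinct ascending edges $f,f'$ had the same head, we would get $\ell(f)\prec r(f)\prec\ell(f')\prec r(f')\prec\ell(f)$.
\end{proof}

Now let $p$ be a symmetric Markov kernel on $X$. Choose all entries of the configuration independently, with $c(x)$ a fair bit and $h_i(x)$ distributed according to $p(x,\cdot)$.

\begin{lem}\label{lem: density}
For every $x\in X$,
\[
\prob(x\in V)\geq\frac14\Bigl(1-\sum_{n\geq1}28^n\,p^n(x,x)\Bigr).
\]
\end{lem}

\begin{proof}
Fix a sequence of points $x=x_0,x_1,\dots,x_n=x$. An edge joining $x_{t-1}$ and $x_t$ has one of them as its tail, so there are at most $28$ candidates for it. Since $p$ is symmetric, each candidate has the required head with probability $p(x_{t-1},x_t)$. The edges of a cycle are distinct, and distinct edges have independent heads. Hence the sequence is traced by a cycle with probability at most $28^n\prod_{t=1}^np(x_{t-1},x_t)$. Summing over all sequences, we see that $x$ lies on a cycle with probability at most $\sum_{n\geq1}28^np^n(x,x)$. The event $\{c(x)=1,\ c(ax)=0\}$ has probability $1/4$ and is independent of the heads.
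\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take $X=G$, let the permutation be left multiplication by any $a\neq e$, and take $p$ as in \eqref{eq: kesten} with $\varepsilon=1/112$. By Lemma \ref{lem: density},
\[
\prob(e\in V)\geq\frac14\Bigl(1-\sum_{n\geq1}4^{-n}\Bigr)=\frac16 .
\]
Right translations preserve $p$ and commute with $x\mapsto ax$. So the law of $\omega$ is invariant and the Borel map $\omega\mapsto{\sqsubset_\omega}$ is equivariant. By Lemma \ref{lem: order}(1), the law of $\sqsubset_\omega$ is an IRO.

Suppose that it has an extension, and take $(\omega,\prec)$ from Lemma \ref{lem: joining}. Let $M(x,y)$ be the expected number of ascending edges with tail $x$ and head $y$. Invariance gives $M(e,y)=M(y^{-1},e)$. By Lemma \ref{lem: order}(2),
\[
\frac76\leq 7\,\prob(e\in V)=\sum_{y\in G}M(e,y)=\sum_{y\in G}M(y^{-1},e)\leq1,
\]
a contradiction.
\end{proof}

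For completeness we include the usual fixed point argument for the other direction.

\begin{proof}[Proof of Theorem \ref{thm: amenable} and Corollary \ref{cor: iff}]
Let $G$ be amenable and let $\nu$ be an IRO. The first marginals of all probability measures on $\ordext(G)$ form a compact convex set. This set contains every point mass, because every partial order has a total extension. Hence it contains $\nu$. The probability measures on $\ordext(G)$ with first marginal $\nu$ therefore form a non-empty compact convex set. The group acts on this set affinely and continuously, so it has a fixed point, which is an extension of $\nu$. Together with Theorem \ref{thm: main}, this proves the corollary.
\end{proof}

\section{The case of equivalence relations}\label{sec: equiv}

Let $E$ be a pmp Borel equivalence relation with countably infinite classes $[x]$ on a standard probability space $(X,m)$. Let $[E]$ be its full group. We use the following standard facts from \cite{FM77} and \cite{KM04}. Countably many elements of $[E]$ generate $E$. Some element of $[E]$ has no fixed points \cite[Proposition 7.4]{KM04}. Every measurable $M\colon E\to[0,\infty]$ satisfies
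\begin{equation}\label{eq: mtp}
\int\sum_{y\in[x]}M(x,y)\,dm(x)=\int\sum_{y\in[x]}M(y,x)\,dm(x).
\end{equation}
There are also bijections $\N\to[x]$ that depend on $x$ in a Borel way, and measurability below is understood through them. We discard invariant null sets as needed.

\begin{deff}[\cite{Al22}]
An {\em IRO} on $E$ is a measurable family of probability measures $\eta_x$ on $\pord([x])$ with $\eta_x=\eta_y$ for all $y\in[x]$. An {\em extension} of it is a measurable family of probability measures $\xi_x$ on $\ordext([x])$ such that $\xi_x$ has first marginal $\eta_x$ and $\xi_x=\xi_y$ for all $y\in[x]$. The relation has the {\em IRO-extension property} if all its IROs have extensions.
\end{deff}

Recall that $E$ is {\em amenable} if there are measurable families of probability measures $\tau^k_x$ on $[x]$ such that $\|\tau^k_x-\tau^k_y\|_1\to0$ as $k\to\infty$, for almost every $x$ and all $y\in[x]$.

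Equip $E$ with the measure given by \eqref{eq: mtp}. For $\theta\in[E]$, define a unitary operator on $L^2(E)$ by $(u_\theta F)(x,y)=F(\theta^{-1}x,y)$. The analogue of Kesten's criterion reads as follows. It is the only result of \cite{BHI18} that we use.

\begin{theor}[see \cite{BHI18}, Lemma 2.2]\label{thm: gap}
If $E$ is ergodic and non-amenable, then for every $\varepsilon>0$ there are $\theta_1,\dots,\theta_k\in[E]$ with $\bigl\|\frac1k\sum_{j=1}^k u_{\theta_j}\bigr\|<\varepsilon$.
\end{theor}

\begin{proof}[Proof of Theorem \ref{thm: equiv}]
Suppose that $E$ is non-amenable, and apply Theorem \ref{thm: gap} with $\varepsilon=1/112$. Let $p(x,\cdot)$ be the law of a uniformly chosen term of the list $\theta_1^{\pm1}x,\dots,\theta_k^{\pm1}x$. This is a symmetric Markov kernel on each class. The operator $Q=\frac1{2k}\sum_j(u_{\theta_j}+u_{\theta_j}^*)$ has norm less than $\varepsilon$. Writing $\Delta$ for the diagonal, we get
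\[
\int p^n(x,x)\,dm(x)=\langle Q^n\mathbf 1_\Delta,\mathbf 1_\Delta\rangle\leq\varepsilon^n .
\]
Choose $a\in[E]$ without fixed points. On each class $[x]$, form the random configuration of Section \ref{sec: main} from $a$ and $p$, and let $\eta_x$ be the law of $\sqsubset_\omega$. This is an IRO, and Lemma \ref{lem: density} gives $\int\prob(x\in V)\,dm(x)\geq1/6$.

Suppose that $\xi$ is an extension. On the class $[x]$, sample $\omega$, and then sample $\prec$ from $\xi_x$ conditioned on its first coordinate being $\sqsubset_\omega$. The law of $(\omega,\prec)$ depends only on the class. Define $M$ as in the proof of Theorem \ref{thm: main}; it is a measurable function on $E$. By Lemma \ref{lem: order}(2), the left side of \eqref{eq: mtp} is at least $7/6$ and the right side is at most $1$, a contradiction.

Now suppose that $E$ is amenable, and let $\eta$ be an IRO. A partial order on $\N$ can be extended to a total order in a Borel way: list the pairs $i<j$, add each one in turn if it is still incomparable, and take the transitive closure after each addition. This gives a measurable family of probability measures $\zeta_x$ on $\ordext([x])$ with first marginals $\eta_x$, which need not be constant on classes. Put
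\[
\xi^k_x=\sum_{y\in[x]}\tau^k_x(y)\,\zeta_y .
\]
Then $\xi^k_x$ has first marginal $\eta_x$, and $\|\xi^k_x-\xi^k_y\|\leq\|\tau^k_x-\tau^k_y\|_1\to0$ for almost every $x$ and all $y\in[x]$.

Regard the families $\xi^k$ as points of the unit ball of the dual of $L^1\bigl(X;C(\ordext(\N))\bigr)$, and let $\xi$ be a weak* limit point. It is a measurable family of probability measures with first marginals $\eta_x$. For $\theta\in[E]$, the operation that replaces the measure at $x$ by the measure at $\theta x$ is the adjoint of an isometry, so it is weak* continuous. By dominated convergence, the difference between $\xi^k$ and its image tends weak* to $0$. Hence $\xi_{\theta x}=\xi_x$ almost everywhere. Countably many such $\theta$ generate $E$, so $\xi$ is an extension of $\eta$.
\end{proof}

\end{document}
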